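\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sH}{\mathscr H}
\newcommand{\sF}{\mathscr F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\su}{\subseteq}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\Uf}{U_{\mathrm f}}
\DeclareMathOperator{\tr}{tr}

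\begin{document}
\title[The unitary group is not uniformly contractible]
{The unitary group of Hilbert space\\ is not uniformly contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B05, 46B80; 46L80, 46L07}
\keywords{Kuiper's theorem, uniform homotopy, Hilbert bundles, bounded
geometry, operator $*$-modules, $K_1$-injectivity.}

\begin{abstract}
By Kuiper's theorem, the unitary group of an infinite dimensional Hilbert space is contractible in the operator norm. We prove that no contraction is uniformly continuous. More generally, the word maps defined by distinct elements of a free group are never uniformly homotopic.

The obstruction cannot be seen on compact sets, in $K$-theory, or over complete Riemannian manifolds. In particular, Hilbert bundles of bounded geometry with infinite dimensional fibers are trivial. It does appear over an incomplete flat surface.
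\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $H$ be an infinite dimensional complex Hilbert space, and give its unitary group $U(H)$ the operator norm metric. Kuiper's theorem asserts that $U(H)$ is contractible, see \cite{Kui}. This is why a bundle with structure group $U(H)$ over a paracompact space is trivial.

In bounded geometry all maps must come with bounds. The Serre-Swan theorem of Kaad, \cite{Kaa}, identifies the Hilbert bundles of bounded geometry over a manifold $\cM$ of bounded geometry with the operator $*$-modules over $C^1_0(\cM)$. Both are described by the algebra $C^1_b(\cM,\sL(H))$ of bounded operator valued maps with bounded derivative. Thus transition functions and automorphisms are Lipschitz maps, and a contraction which is merely continuous does not preserve this class. To use Kuiper's theorem in such a setting one needs to know:
\vspace{5pt}

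\emph{Can $U(H)$ be contracted by a Lipschitz homotopy, or at least by a uniformly continuous one?}
\vspace{5pt}

There are good reasons to expect that it can. The unit sphere of $H$ is Lipschitz contractible by work of Nowak, and so is the sphere of any infinite dimensional normed space by work of Benyamini and Sternfeld, see \cite{Now}, \cite{BeSt}. The map $u\mapsto u\op 1$ from $U(H)$ to $U(H\op H)$ has a Lipschitz null-homotopy, given by the Eilenberg swindle. Moreover, the methods of \cite{Kui} and \cite{CuHi} can be adapted to give the following.

\begin{prop}\label{p:pos}
Let $H$ be separable and infinite dimensional.
\begin{enumerate}
\item Every norm compact subset of $U(H)$ can be contracted within $U(H)$ by a $c$-Lipschitz homotopy, where $c$ is an absolute constant.
\item The unitary group of $C^1_b(\cM,\sL(H))$ is connected for every complete Riemannian manifold $\cM$.
\item Over a manifold of bounded geometry, every Hilbert bundle of bounded geometry with infinite dimensional fibers is trivial.
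\end{enumerate}
\end{prop}

The answer is nevertheless negative. A \emph{uniform homotopy} on a metric space $X$ is a uniformly continuous map $(t,x)\mapsto h_t(x)$ on $[0,1]\times X$. An element $w$ of the free group $\ff_d$ defines a Lipschitz \emph{word map} $w:U(H)^d\to U(H)$. Let $\Uf(H)$ be the group of unitaries $u$ such that $u-1$ has finite rank.

\begin{thm}\label{t:main}
Let $H$ be an infinite dimensional Hilbert space and let $w\in\ff_d$ be different from the identity. Then there is no uniform homotopy from the constant map $1$ to the word map $w:\Uf(H)^d\to U(H)$. In particular, $U(H)$ is not uniformly contractible.
\end{thm}

Thus the maps $u\mapsto u^n$ lie in distinct uniform homotopy classes, and the maps $(u,v)\mapsto uv$ and $(u,v)\mapsto vu$ are not uniformly homotopic. It also follows that $U(H)$ is not a uniform retract of the unit ball of $\sL(H)$, and that completeness cannot be omitted from Proposition \ref{p:pos}(2).

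The closest earlier work concerns the question of Blanchard, Rohde and R\o rdam whether properly infinite unital $C^*$-algebras are $K_1$-injective, see \cite{BRR}. Ravnanger, R\o rdam and Toyota recently showed that they need not be, see \cite{RRT}. They apply a fixed point theorem on the compact state space of the Cuntz algebra $\mathcal O_2$ to separate two unit vectors in a Hilbert module. Theorem \ref{t:main} implies their main theorem. It shows that $K_1$-injectivity can fail even in the algebra of \emph{all} bounded uniformly continuous maps from a metric space to $\sL(H)$. Here no compact parameter space is available, and the sphere of $H$ carries no obstruction. Our proof is different and does not use their result.

The proof turns an arbitrary uniform homotopy into one given by linear algebra, and then reads the word $w$ off from the latter. It draws on four earlier sets of ideas. The fixed point theorem of Gromov and Milman, \cite{GrMi}, makes the homotopy symmetric, in the manner of an Ehrenfeucht-Mostowski model. Kalton's interlacing argument, \cite{Kal}, is used to make it respect direct sums. The passage to transfer functions uses the lurking isometry method, see \cite{Agl}, \cite{BMV}, and is modeled on the construction of quantum algorithms from adversary bounds, see \cite{LMRSS}, \cite{Bel}, \cite{BJY}. Finally, the separation argument in Lemma \ref{l:out} is a form of the S-procedure of Megretski and Treil, \cite{MeTr}.

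The sections are arranged in the following way.

In Section \ref{s:pos} we prove Proposition \ref{p:pos}. This is not needed for Theorem \ref{t:main}.

In Sections \ref{s:sym} and \ref{s:abs} a uniform homotopy is replaced by one which is defined at all matrix levels and respects direct sums and unitary equivalence.

In Section \ref{s:real} such maps are approximated by transfer functions of linear systems.

In Section \ref{s:obs} we construct the obstruction for paths of transfer functions.

In Section \ref{s:main} these results are assembled and the consequences are derived.

\section{Kuiper's theorem over complete manifolds}\label{s:pos}
In this section $H$ is separable and infinite dimensional, and $\cM$ is a connected Riemannian manifold.

As in \cite{Kaa}, the Banach $*$-algebra $C^1_b(\cM,\sL(H))$ consists of the maps $a$ such that $a(\cdot)\xi$ and $a(\cdot)^*\xi$ are $C^1$ for all $\xi\in H$, and such that $a$ and $da$ are bounded in operator norm. These maps are norm Lipschitz for the Riemannian distance. An element with a bounded pointwise inverse is invertible. By holomorphic functional calculus, its polar part $a(a^*a)^{-1/2}$ lies in the algebra and depends continuously on $a$. We fix a unitary $H\cong H\op H\op\cdots$, so that $a^\infty:=a\op a\op\cdots$ also lies in the algebra.

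\begin{lemma}\label{l:select}
Let $H_1,H_2,\ldots\su H$ be closed infinite dimensional subspaces, let $\ep>0$, and let $X_{ij}\su\sL(H)$ be norm compact for $i\ne j$. Then there are isometries $V_i:H\to H_i$ with mutually orthogonal ranges such that $\|V_i^*aV_j\|\le\ep$ for all $i\ne j$ and $a\in X_{ij}$.
\end{lemma}
\begin{proof}
Let $F_{ij}$ be a finite $\ep$-net in $X_{ij}$. Choose orthonormal vectors $v_{ik}\in H_i$, $i,k\in\nn$, one at a time, such that $\inn{v_{ik},av_{jl}}=0$ for $i\ne j$ and $a\in F_{ij}$. Each step imposes only finitely many linear conditions. Let $V_i$ map an orthonormal basis onto $(v_{ik})_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pos}]
We begin with (2). Let $u\in C^1_b(\cM,\sL(H))$ be unitary, and fix an isometry $R\in\sL(H)$ such that $H':=(RH)^\perp$ is infinite dimensional. By completeness there is a smooth proper function $r:\cM\to[0,\infty)$ with bounded differential. Choose a smooth $\varphi\ge0$ supported in $(-1,1)$ with $\sum_{n\in\mathbb Z}\varphi(t-n)^2=1$. Lemma \ref{l:select} gives isometries $V_n,W_n:H\to H'$, $n\ge0$, with orthogonal ranges and with $\|W_m^*u(x)V_n\|\le1/8$ whenever $r(x)\le n+1$. Put
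\[
V:=\sum_n\varphi(r-n)V_n,\qquad W:=\sum_n\varphi(r-n)W_n .
\]
At any point at most two terms of each sum are non-zero. Hence $V$ and $W$ are isometries in $C^1_b(\cM,\sL(H))$, and $\|W^*uV\|\le1/4$.

For isometries $a,b$ with $\|b^*a\|\le1/4$, put $c:=(1+b^*a)^{-1}b^*$ and
\[
g_t:=(1-tac)(1+tba^*),\qquad t\in[0,1].
\]
Both factors are invertible since $\|ca\|\le1/3$ and $\|a^*b\|\le1/4$. Moreover $g_0=1$ and $g_1a=b$. Apply this in turn to the pairs $(uR,uV)$, $(uV,W)$ and $(W,R)$. We obtain a path of invertibles from $u$ to an element $u'$ with $u'R=R$.

Both $u'$ and its inverse are triangular with respect to $H=H'\op RH$. Scaling the off-diagonal entry to zero connects $u'$ to $v\op1$ with $v$ invertible. Identify $RH$ with $H'\op H'\op\cdots$. Then
\[
v\op1=(v\op v^{-1})^\infty\cdot\big(1\op(v\op v^{-1})^\infty\big).
\]
The path $(v\op1)o_t(v^{-1}\op1)o_t^{-1}$, where $o_t$ is the rotation by $t\in[0,\pi/2]$, connects $1$ to $v\op v^{-1}$. Thus $u$ is connected to $1$ through invertibles. Taking polar parts proves (2).

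For (1), let $u$ range over the compact set, and use Lemma \ref{l:select} to choose constant $V$ and $W$. All the invertibles in the above formulas, and their inverses, are then bounded and Lipschitz in $(t,u)$ with absolute constants. The same is therefore true of their polar parts.

For (3), it suffices by \cite[Sections 3, 4 and 6]{Kaa} to show that a projection $P\in C^1_b(\cM,\sL(H))$ of infinite rank is Murray-von Neumann equivalent to $1$. By \cite[Section 2.1]{Kaa} there is a partition of unity $\{\chi_i\}$ whose square roots are smooth with uniformly bounded derivatives, and whose supports are compact, of multiplicity at most some $k$, and so small that $\|P(x)-P(x_i)\|\le1/4$ on the support of $\chi_i$, for suitable points $x_i$. Lemma \ref{l:select} gives $V_i:H\to P(x_i)H$ with $\|V_i^*PV_j\|\le1/(4k)$ on this support for $j\neq i$. The isometry $V:=\sum_i\sqrt{\chi_i}\,V_i$ satisfies $V^*PV\ge3/4-1/4$. Thus $PV(V^*PV)^{-1/2}$ is an isometry into the range of $P$, and $P\sim Q\op1$ for a projection $Q$. Since $1\sim Q^\infty\op(1-Q)^\infty$, we get $Q\op1\sim1$.
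\end{proof}

\section{Symmetrization}\label{s:sym}
From now on $H$ is any infinite dimensional Hilbert space. Operations on $d$-tuples of operators are entrywise, and tuples carry the maximum norm. A unitary on a closed subspace is extended by the identity on the complement. Every element of $\Uf(H)$ has the form $\exp(ia)$ with $a$ selfadjoint, of finite rank, and of norm at most $\pi$.

In this section and the next we assume that $h:[0,1]\times\Uf(H)^d\to U(H)$ is a uniform homotopy with $h_0=1$ and $h_1=w$. We fix a \emph{modulus} for $h$, that is, a bounded continuous non-decreasing function $\omega$ with $\omega(0)=0$ and
\begin{equation}\label{eq:mod}
\|h_t(x)-h_s(y)\|\le\omega\big(|t-s|+\|x-y\|\big).
\end{equation}

Let $L:=\ell^2(\nn)$, and give $U(L)$ the \emph{strong} operator topology. Two known results about this group will be used.

\begin{thm}[Gromov and Milman, \cite{GrMi}]\label{t:GM}
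Every continuous action of $U(L)$ on a non-empty compact Hausdorff space has a fixed point.
\end{thm}

\begin{thm}[Kirillov and Olshanski, \cite{Kir}, \cite{Ols}]\label{t:KO}
Every strongly continuous unitary representation of $U(L)$ is a direct sum of subrepresentations of the tensor representations $L^{\ot\alpha}\ot\overline L^{\ot\beta}$, $\alpha,\beta\ge0$.
\end{thm}

See also \cite[Theorem 3.17]{Nee} for a proof of the second result.

\begin{prop}\label{p:sym}
There exist a separable Hilbert space $\sH$, a strongly continuous unitary representation $\sigma$ of $U(L)$ on $\sH$ which contains $L$, and a uniform homotopy $\tilde h:[0,1]\times\Uf(\sH)^d\to U(\sH)$ from $1$ to $w$, with modulus $\omega$, such that
\begin{equation}\label{eq:equiv}
\tilde h_t\big(\sigma(g)x\sigma(g)^*\big)=\sigma(g)\tilde h_t(x)\sigma(g)^*,\qquad g\in U(L).
\end{equation}
\end{prop}
\begin{proof}
Let $\Omega$ be the set of linear isometries $v:L\to H$, with the uniform structure of pointwise convergence. For a Banach space $Z$, let $UC(Z)$ be the Banach space of bounded uniformly continuous maps $\Omega\to Z$. The group $U(L)$ acts isometrically on it by $(g\tau)(v):=\tau(vg)$. The action is strongly continuous because $\|vgl-vg'l\|=\|gl-g'l\|$ for all $v\in\Omega$ and $l\in L$. By Theorem \ref{t:GM}, the commutative $C^*$-algebra $UC(\cc)$ has an invariant character $\chi$.

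Let $\sH$ be the Hausdorff completion of $UC(H)$ for the form $\chi\big(\inn{\tau(\cdot),\tau'(\cdot)}\big)$, and write $[\tau]$ for the class of $\tau$. The action of $U(L)$ induces a strongly continuous unitary representation $\sigma$. The map $l\mapsto[v\mapsto vl]$ is an equivariant isometry $L\to\sH$. Pointwise multiplication defines an equivariant representation $\rho$ of the $C^*$-algebra $UC(\sL(H))$ on $\sH$. Since $\chi$ is multiplicative,
\begin{equation}\label{eq:norm}
\|\rho(a)\|\le\chi\big(\|a(\cdot)\|\big).
\end{equation}

Let $\mathcal R\su UC(\sL(H))$ be the $*$-algebra of finite sums $a=\sum_i\tau_i(\tau_i')^*$ with $\tau_i,\tau'_i\in UC(H)$. Multiplicativity of $\chi$ gives $\rho(a)=\sum_i[\tau_i][\tau_i']^*$. The norm of such a sum of rank one operators is a continuous function of the Gram matrices of the vectors, and $\chi$ commutes with continuous functions of finitely many elements. Hence \eqref{eq:norm} is an equality on $\mathcal R$, and on its closure.

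Consider the tuples $X=\exp(ia)$, where $a\in\mathcal R^d$ is selfadjoint. They take values in $\Uf(H)^d$, and their images $\rho(X)$ are dense in $\Uf(\sH)^d$. The difference of two such tuples has entries in the closure of $\mathcal R$. Therefore
\[
\begin{split}
\|\rho(h_t\circ X)-\rho(h_s\circ X')\|
&\le\chi\Big(\omega\big(|t-s|+\|X(\cdot)-X'(\cdot)\|\big)\Big)\\
&=\omega\big(|t-s|+\|\rho(X)-\rho(X')\|\big).
\end{split}
\]
Thus $\tilde h_t(\rho(X)):=\rho(h_t\circ X)$ is well-defined and extends to $\Uf(\sH)^d$ with modulus $\omega$. It satisfies \eqref{eq:equiv} and runs from $1$ to $w$.

It remains to make $\sH$ separable. Let $\sH_1$ be the copy of $L$. Let $\sH_{n+1}$ be the closed span of the images of $\sH_n$ under all $\sigma(g)$, $\tilde h_t(x)$ and $\tilde h_t(x)^*$, where $x\in\Uf(\sH_n)^d$. These spaces are increasing and separable. Restrict everything to the closure of their union.
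\end{proof}

For a closed subspace $M\su L$, put
\[
\sF(M):=\bigoplus_{\alpha,\beta\ge0}\ell^2\ot M^{\ot\alpha}\ot\overline M^{\ot\beta}.
\]
A contraction $g$ on $L$ acts on $\sF(L)$ by $\Gamma(g):=\bigoplus1\ot g^{\ot\alpha}\ot\overline g^{\ot\beta}$. The map $\Gamma$ is multiplicative and strongly continuous. Apply Theorem \ref{t:KO} to the complement of $L$ in $\sH$. We may then regard $\sH$ as a graded invariant subspace of $\sF(L)$, with $\sigma(g)=\Gamma(g)|_{\sH}$. The part of $\sH$ of degree $(1,0)$ has the form
\[
E\ot L\su\sH
\]
for a non-zero separable Hilbert space $E$.

\section{Absorption}\label{s:abs}
The homotopy $\tilde h$ need not preserve $E\ot L$ or respect direct sums. We obtain both properties by adding to $x$ a background which contains a dense set of perturbations, each infinitely often. The background is switched on slowly, which forces the values of $\tilde h$ to converge strongly.

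\subsection{Slow limits}
Let $\Theta$ be the set of finitely supported non-increasing maps $\theta:\nn\to[0,1]$, with the supremum metric. The proof of the next lemma is a version of the interlacing argument in \cite{Kal}.

\begin{lemma}\label{l:slow}
There is an ultrafilter $\cV$ on $\Theta$ with the following properties.
\begin{enumerate}
\item For each $k\in\nn$, the set $\{\theta\mid\theta(k)=1\}$ belongs to $\cV$.
\item For each sequence $k_1<k_2<\cdots$, we have $\lim_{\cV}\sup_i|\theta(k_i)-\theta(k_{i+1})|=0$.
\item Every bounded uniformly continuous map from $\Theta$ to a Hilbert space converges in norm along $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=(n_1<\cdots<n_m)$, put $\theta^n(k):=\frac1m\#\{i\mid n_i\ge k\}$. All limits over $\nn$ are taken along one fixed free ultrafilter. Write $\lim_n:=\lim_{n_1}\cdots\lim_{n_m}$, and define $\cV$ by $\lim_{\cV}\varphi:=\lim_m\lim_n\varphi(\theta^n)$ for bounded scalar functions $\varphi$.

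Property (1) is clear. In the iterated limit, each interval $(n_i,n_{i+1}]$ contains some $k_j$. The supremum in (2) is then at most $1/m$.

For (3), let $f$ be such a map, with modulus $\omega_f$, and fix $m$. Let $f_i(n_1,\ldots,n_i)$ be the iterated weak limit of $f(\theta^n)$ over $n_{i+1},\ldots,n_m$. Put $c_m:=f_0$ and $d_i:=f_i-f_{i-1}$. Then $f(\theta^n)=c_m+\sum_id_i(n)$. The vector $d_i(n)$ depends only on $n_1,\ldots,n_i$, and is weakly null in $n_i$.

Take the iterated limit over $n_1<n_1'<\cdots<n_m<n_m'$. Given two of the $2m$ vectors $d_i(n)$, $d_j(n')$, the last variable involved occurs in only one of them, and that vector is weakly null in this variable. So their inner product has limit zero. Since $\|\theta^n-\theta^{n'}\|\le1/m$, it follows that
\begin{equation}\label{eq:conc}
2\lim_n\|f(\theta^n)-c_m\|^2=\lim\|f(\theta^n)-f(\theta^{n'})\|^2\le\omega_f(1/m)^2 .
\end{equation}

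If $n$ has length $mm'$ and $n^\circ:=(n_{m'},n_{2m'},\ldots,n_{mm'})$, then $\|\theta^n-\theta^{n^\circ}\|\le1/m$. Taking weak limits gives $\|c_{mm'}-c_m\|\le\omega_f(1/m)$. Hence $(c_m)$ is a Cauchy sequence. By \eqref{eq:conc}, $f$ converges in norm to its limit along $\cV$.
\end{proof}

\subsection{Matricial functions}
An operator $T$ on a Hilbert space $M$ will be identified with $1\ot T$ on $E\ot M$.

\begin{dfn}
A \emph{matricial function} $G$ assigns to each finite dimensional Hilbert space $M$ and each $x\in\Uf(E\ot M)^d$ an isometry $G(x)\in\sL(E\ot M)$, such that
\[
G(x\op y)=G(x)\op G(y)\qquad\text{and}\qquad G(gxg^*)=gG(x)g^*
\]
for all $y\in\Uf(E\ot M')^d$ and all unitaries $g:M\to M''$. It is \emph{uniformly continuous} when it has a modulus which does not depend on $M$.
\end{dfn}

\begin{prop}\label{p:mat}
There are matricial functions $G_t$, $t\in[0,1]$, with $G_0=1$ and $G_1=w$, which satisfy the estimate \eqref{eq:mod} for every $M$.
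\end{prop}
\begin{proof}
Choose a sequence of pairs $(r_k,a_k)$, where $r_k\in\nn$ and $a_k$ is a $d$-tuple of selfadjoint finite rank operators on $E\ot\cc^{r_k}$ of norm at most $\pi$. We arrange that each term occurs infinitely often, and that for each $r$ the $a_k$ with $r_k=r$ are dense among all such tuples. Write $L=L'\op\bigoplus_kM_k$ with $\dim L'=\infty$ and $M_k=\cc^{r_k}$. Define
\[
b(\theta):=\bigoplus_k\exp\big(i\theta(k)a_k\big)\in\Uf(\sH)^d,\qquad\theta\in\Theta,
\]
where the $k$th summand acts on $E\ot M_k$. The map $b$ is $\pi$-Lipschitz.

Let $M\su L'$ be finite dimensional and let $x\in\Uf(E\ot M)^d$. By Lemma \ref{l:slow}(3) the strong limit
\[
\hat h_t(x):=\lim_{\cV}\tilde h_t\big(x\,b(\theta)\big)
\]
exists. It is therefore an isometry of $\sH$. The maps $\hat h_t$ satisfy \eqref{eq:mod}, and they satisfy \eqref{eq:equiv} for $g\in U(L')$. Fix $t$ and $\xi\in E\ot M$, and put $\eta:=\hat h_t(x)\xi$.

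\emph{Step 1: $\eta\in\sF(M)$.}
Let $g$ either belong to $U(L'\ominus M)$, or interchange two summands $M_k$ and $M_l$ with $(r_k,a_k)=(r_l,a_l)$. Then $\sigma(g)$ fixes $\xi$. By Lemma \ref{l:slow}(1) it commutes with $xb(\theta)$ for $\cV$-almost all $\theta$. Hence it fixes $\eta$.

Choose finite rank projections $p_n\uparrow1$ on $L$, each of which projects onto the sum of $M_1,\ldots,M_n$ and a subspace of $L'$ containing $M$. A suitable product $g_n$ of the above unitaries moves $p_nL\ominus M$ into $(p_nL)^\perp$. With $p_n':=g_np_ng_n^*$, the product $p_np_n'$ is the projection $p_M$ onto $M$. Since $\Gamma(g_n)\eta=\eta$,
\[
\|\eta-\Gamma(p_M)\eta\|\le\|\eta-\Gamma(p_n)\eta\|+\|\eta-\Gamma(p_n')\eta\|=2\|\eta-\Gamma(p_n)\eta\|\to0 .
\]

\emph{Step 2: $\hat h_t(xy)\xi=\eta$ whenever $M'\su L'\ominus M$ is finite dimensional and $y\in\Uf(E\ot M')^d$.}
Identify $M'$ with $\cc^r$. By continuity we may assume that $y=\exp(ia)$, where $(r,a)$ occurs in our sequence at places $k_1<k_2<\cdots$. Put $N_0:=M'$ and $N_j:=M_{k_j}$ for $j\ge1$. Choose mutually orthogonal copies $N_{-1},N_{-2},\ldots$ of $\cc^r$ in $L'\ominus(M\op M')$. Let $g\in U(L)$ map each $N_j$ identically onto $N_{j+1}$ and fix the complement of these spaces.

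The tuples $\sigma(g)xyb(\theta)\sigma(g)^*$ and $xb(\theta)$ differ only on the spaces $E\ot N_j$, $j\ge1$. There they have the form $\exp(is_ja)$, where $(s_j)$ equals
\[
\big(1,\theta(k_1),\theta(k_2),\ldots\big)\qquad\text{and}\qquad\big(\theta(k_1),\theta(k_2),\theta(k_3),\ldots\big)
\]
respectively. By Lemma \ref{l:slow}(1) and (2) their distance tends to zero along $\cV$. Thus $\sigma(g)\hat h_t(xy)\sigma(g)^*=\hat h_t(x)$. Since $g$ fixes $M$ pointwise, $\sigma(g)$ fixes $\xi$, and by Step 1 it fixes $\eta$. This proves the claim.

\emph{Step 3: $\eta\in E\ot M$.}
Let $m_1,m_2$ be the standard basis of $\cc^2$. Identify a subspace of $L'$ with $M\ot\cc^2$ so that $M=M\ot m_1$. Step 2 gives $\hat h_t(x\ot1)(\xi\ot m_1)=\eta$. The group $U(\cc^2)$ commutes with $x\ot1$. By equivariance and Step 1 we get, after reordering tensor factors,
\[
\hat h_t(x\ot1)(\xi\ot m)=\sum_{\alpha,\beta}\eta_{\alpha\beta}\ot m^{\ot\alpha}\ot\overline m^{\ot\beta}
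\]
for every unit vector $m=z_1m_1+z_2m_2$. Here the $\eta_{\alpha\beta}$ are the homogeneous parts of $\eta$. The left side is linear in $m$. If $\eta_{\alpha\beta}\ne0$, then $z_1^\alpha\overline z_1^{\,\beta}$ must therefore agree with a linear functional on the unit sphere of $\cc^2$. This forces $(\alpha,\beta)=(1,0)$.

By Step 3, $G_t(x):=\hat h_t(x)|_{E\ot M}$ is an isometry of $E\ot M$. For an abstract finite dimensional $M$ we use any isometric embedding into $L'$. By equivariance, the result does not depend on the embedding and respects unitary equivalence. By Step 2 it respects direct sums. Finally, $G_0=1$, and $G_1=w$ because $w(xb(\theta))$ restricts to $w(x)$ on $E\ot M$.
\end{proof}

\section{Realization}\label{s:real}
In this section and the next, $E$ is a non-zero separable Hilbert space. Tensor factors are reordered when needed, and operators are tensored with identities without change of notation.

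\begin{dfn}
A \emph{system} consists of a Hilbert space $K=\bigoplus_{j=1}^d(K_j^+\op K_j^-)$ and bounded operators
\[
A:E\to E,\quad B:E\ot K\to E,\quad C:E\to E\ot K,\quad D:E\ot K\to E\ot K
\]
with $\|D\|<1$. For a $d$-tuple $x$ of unitaries on $E\ot M$, let $O(x)$ be the unitary on $E\ot M\ot K$ which acts as $x_j^{\pm1}$ on $E\ot M\ot K_j^\pm$. The \emph{transfer function} of the system is
\[
S(x):=A+BO(x)\big(1-DO(x)\big)^{-1}C .
\]
\end{dfn}

In other words, $f=S(x)e$ is determined by the equations
\begin{equation}\label{eq:sys}
p=Ce+Dq,\qquad q=O(x)p,\qquad f=Ae+Bq .
\end{equation}

\begin{lemma}\label{l:comm}
Let $G$ be a uniformly continuous matricial function and let $\ep>0$. Then there is a constant $c>0$ such that
\[
\|[G(x),T]\|\le\max\big\{\ep\|T\|,\ c\,\|[x,T]\|\big\}
\]
for all finite dimensional $M$, all $x\in\Uf(E\ot M)^d$ and all $T\in\sL(M)$.
\end{lemma}
\begin{proof}
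Let $\omega$ be a modulus for $G$, put $s:=\ep/4$, and choose $c$ with $\omega(r)\le s^2+cr/2$ for all $r\geq 0$. Suppose first that $T$ is selfadjoint of norm one. Since $\|e^{isT}xe^{-isT}-x\|\le s\|[x,T]\|$, equivariance gives
\[
\|[G(x),e^{isT}]\|\le s^2+cs\|[x,T]\|/2 .
\]
Also $\|e^{isT}-1-isT\|\le s^2/2$. Hence $\|[G(x),T]\|\le\ep/2+c\|[x,T]\|/2$, as required.

For general $T$, apply this to $x\op x$ and $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$. Note that $\|[x,T^*]\|=\|[x,T]\|$ because the entries of $x$ are unitary.
\end{proof}

\begin{prop}\label{p:real}
Every uniformly continuous matricial function $G$ is a limit of transfer functions, uniformly in $M$ and $x$.
\end{prop}
\begin{proof}
Choose a sequence $x^k\in\Uf(E\ot M_k)^d$ which contains a dense subset of $\Uf(E\ot\cc^r)^d$ for each $r$. Put $N:=\bigoplus_kM_k$, $X:=\bigoplus_kx^k$ and $Z:=\bigoplus_kG(x^k)$. Let $\ep>0$. Transfer functions are continuous and respect direct sums. It is therefore enough to find a system with $\|Z-S(X)\|^2\le2\ep$.

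Let $T$ range over $\bigcup_n\sL(M_1\op\cdots\op M_n)\su\sL(N)$. The commutators $[X_j,T]=[X_j-1,T]$ have finite rank. By Lemma \ref{l:comm}, applied to finite direct sums of the $x^k$ with repetitions, the map
\[
\big(\ep T,\ c[X_1,T],\ldots,c[X_d,T]\big)\mapsto[Z,T]
\]
is completely contractive on a subspace of $\sK(N)\op\sK(E\ot N)^d$. Here $\sK$ denotes the compact operators.

A complete contraction from a subspace of a $C^*$-algebra to the operators on a Hilbert space has the form $\alpha^*\rho(\cdot)\beta$, where $\rho$ is a representation and $\alpha,\beta$ are contractions. See \cite[Theorems 8.2 and 8.4]{Pau}. Non-degenerate representations of the compact operators are multiples of the identity representation. Hence
\[
[Z,T]=\ep\,\alpha_0^*T\beta_0+c\sum_{j=1}^d\alpha_j^*[X_j,T]\beta_j
\]
for some Hilbert spaces $F_0,\ldots,F_d$ and contractions $\alpha_0,\beta_0:E\ot N\to N\ot F_0$ and $\alpha_j,\beta_j:E\ot N\to E\ot N\ot F_j$.

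Put $\Delta_0(T):=T$ and $\Delta_j(T):=X_j^*TX_j-T$. Multiplying by $-Z^*$ from the left gives
\[
Z^*TZ-T=\sum_{j=0}^d\mu_j^*\Delta_j(T)\nu_j,
\]
where $\mu_0:=-\sqrt\ep\,\alpha_0Z$, $\nu_0:=\sqrt\ep\,\beta_0$, and $\mu_j:=X_j^*\alpha_jZ$, $\nu_j:=c\beta_j$ for $j\ge1$. Replacing $T$ by $T^*$ and taking adjoints gives the same identity with $\mu_j$ and $\nu_j$ interchanged. Average the two identities and put $\gamma_j^\pm:=(\mu_j\pm\nu_j)/2$. Then
\begin{equation}\label{eq:gram}
Z^*TZ-T=\sum_{j=0}^d\Big((\gamma_j^+)^*\Delta_j(T)\gamma_j^+-(\gamma_j^-)^*\Delta_j(T)\gamma_j^-\Big),
\qquad\|\gamma_0^\pm\|^2\le\ep .
\end{equation}

Let $K_j^\pm:=F_j$ for $j\geq1$. Let $\gamma:E\ot N\to E\ot N\ot K$ have the components $\gamma_j^+$ and $X_j\gamma_j^-$. Then $O(X)\gamma$ has the components $X_j\gamma_j^+$ and $\gamma_j^-$. Consider the columns
\[
V:=\big(1,\ O(X)\gamma,\ \gamma_0^+\big),\qquad V':=\big(Z,\ \gamma,\ \gamma_0^-\big),
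\]
which map $E\ot N$ to $\mathcal W\ot N$, where $\mathcal W:=E\op(E\ot K)\op F_0$. Identity \eqref{eq:gram} says that $V^*TV=(V')^*TV'$.

Taking $T$ of rank one, we see that the families $(1\ot m^*)V\xi$ and $(1\ot m^*)V'\xi$ in $\mathcal W$, indexed by $m\in N$ and $\xi\in E\ot N$, have the same inner products. Hence there is a partial isometry $W=(W_{kl})_{k,l=1}^3$ on $\mathcal W$ with $(W\ot1_N)V=V'$. For $0<r<1$, define a system by
\[
A:=W_{11},\qquad B:=rW_{12},\qquad C:=W_{21},\qquad D:=rW_{22}.
\]

Let $e\in E\ot N$ be a unit vector, and let $p$ and $f=S(X)e$ be given by \eqref{eq:sys}. Then $W$ maps $(e,rO(X)p,0)$ to a vector whose first two components are $f$ and $p$. Subtract this from $WVe=V'e$. Since $W$ is a contraction,
\[
\begin{split}
\|Ze-f\|^2+\|\gamma e-p\|^2&\le\|\gamma e-rp\|^2+\ep\\
&\le(1-r)\|\gamma e\|^2+r\|\gamma e-p\|^2+\ep,
\end{split}
\]
where the last step is convexity. Thus $\|Z-S(X)\|^2\le(1-r)\|\gamma\|^2+\ep$. This is at most $2\ep$ when $r$ is close to $1$.
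\end{proof}

\section{The obstruction}\label{s:obs}
Let $w=x_{j_n}^{\ep_n}\cdots x_{j_1}^{\ep_1}$ be a word with $n\ge1$ and $\ep_i=\pm1$. It is the transfer function of the following system. The space $K^w=\cc^n$ has an orthonormal basis $k_1,\ldots,k_n$ with $k_i\in K_{j_i}^{\ep_i}$, and the operators $A,B,C,D$ are given by
\begin{equation}\label{eq:word}
p_1=e,\qquad p_{i+1}=q_i/2,\qquad f=2^{n-1}q_n .
\end{equation}
The aim of this section is to prove the next proposition.

\begin{prop}\label{p:obs}
Let $S_t$, $t\in[0,1]$, be a piecewise linear path through finitely many transfer functions, with $S_0=1$ and $S_1=w$. Suppose that
\begin{equation}\label{eq:below}
\|S_t(x)e\|\ge\|e\|/2
\end{equation}
for all $t$, all finite dimensional $M$, all $x\in\Uf(E\ot M)^d$ and all $e\in E\ot M$. Then $w$ is the identity of $\ff_d$.
\end{prop}

Such a path is fixed for the rest of the section. Realize $S_1$ by \eqref{eq:word} and $S_0$ by $A=1$, $K=0$. Let the finitely many systems share the input $e$, and take the direct sum of their spaces $K$. This realizes every $S_t$ by a system $(K,A_t,B_t,C,D)$ with $K=K^w\op K'$, in which only $A_t$ and $B_t$ depend on $t$, and do so norm continuously.

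\subsection{Multipliers}
We now drop the middle equation in \eqref{eq:sys} and regard $z=(e,q)$ as a free variable in $\cZ:=E\op(E\ot K)$. Then $p:=Ce+Dq$ and $f_t:=A_te+B_tq$ are bounded linear functions of $z$. In particular $f_0=e$ and $f_1=2^{n-1}q_n$.

Put $K_j:=K_j^+\op K_j^-$. Define $P=(P_j)$ and $Q=(Q_j)$ in $E\ot K$ by
\[
P_j:=p_j^+\op q_j^-,\qquad Q_j:=q_j^+\op p_j^- ,
\]
where $p_j^\pm,q_j^\pm$ are the components in $E\ot K_j^\pm$. The same notation is used for $z\in\cZ\ot M$. For every tuple $x$ of unitaries on $E\ot M$,
\begin{equation}\label{eq:defect}
\|q-O(x)p\|^2=\sum_j\|Q_j-x_jP_j\|^2 .
\end{equation}

\begin{dfn}
A \emph{multiplier} is a bounded selfadjoint operator $Y$ on $K$ which preserves each $K_j$. Put
\[
\Lambda_Y(z):=\inn{Q,YQ}-\inn{P,YP}.
\]
We call $Y$ an \emph{input multiplier} when there are $\lambda,\delta>0$ with
\[
\Lambda_Y(z)+\lambda\|e\|^2\ge\delta\|z\|^2,\qquad z\in\cZ.
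\]
We call $Y$ an \emph{output multiplier at $t$} when this holds with $f_t$ in place of $e$.
\end{dfn}

Both conditions are convex in $Y$. An output multiplier at $t$ remains one at nearby values of $t$. Let $J$ be the multiplier which equals $\pm1$ on $K_j^\pm$. Then $\Lambda_J(z)=\|q\|^2-\|p\|^2$. Since $\|D\|<1$, $J$ is an input multiplier, and hence an output multiplier at $0$.

For $P\in N\ot F$, let $\varrho(P)$ be the trace class operator on $F$ with $\tr(Y\varrho(P))=\inn{P,(1\ot Y)P}$ for all $Y\in\sL(F)$. The next lemma is a standard form of Uhlmann's theorem, \cite{Uhl}.

\begin{lemma}\label{l:uhl}
Let $N,F$ be Hilbert spaces and let $P,Q\in N\ot F$. Then
\[
\inf_{x\in\Uf(N)}\|Q-(x\ot1)P\|^2\le\|\varrho(Q)-\varrho(P)\|_1 .
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $N$ and $F$ are finite dimensional. View $P$ and $Q$ as matrices on which $x$ acts from the left. Then $\varrho(P)$ is the transpose of $P^*P$. The infimum equals $\|P\|_2^2+\|Q\|_2^2-2\|PQ^*\|_1$, and $\|PQ^*\|_1=\big\||P||Q|\big\|_1\ge\tr(|P||Q|)$. So the infimum is at most $\big\||Q|-|P|\big\|_2^2$. This is at most $\|Q^*Q-P^*P\|_1$ by the Powers-St\o rmer inequality, \cite[Lemma 4.1]{PoSt}.
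\end{proof}

\begin{lemma}\label{l:out}
There is an output multiplier at each $t\in[0,1]$.
\end{lemma}
\begin{proof}
For $z\in\cZ\ot M$, let $\tau(z):=\bigoplus_j\big(\varrho(Q_j)-\varrho(P_j)\big)$. This is a selfadjoint trace class operator on $K$ which preserves each $K_j$, and $\Lambda_Y(z)=\tr(Y\tau(z))$. Consider the set $\mathcal C$ of all pairs $\big(\tau(z),\|f_t\|^2\big)$, where $M$ is finite dimensional and $z\in\cZ\ot M$ is a unit vector. The vectors $\sqrt s\,z\op\sqrt{1-s}\,z'\in\cZ\ot(M\op M')$ show that $\mathcal C$ is convex.

We claim that $0$ is not in the closure of $\mathcal C$. Otherwise there are unit vectors $z=(e,q)$, indexed by a sequence, with $\|\tau(z)\|_1\to0$ and $f_t\to0$. By Lemma \ref{l:uhl} and \eqref{eq:defect} there are $x\in\Uf(E\ot M)^d$ with $q-O(x)p\to0$. Let $\hat q$ be the solution of $\hat q=O(x)(Ce+D\hat q)$. Then
\[
\big(1-O(x)D\big)(q-\hat q)=q-O(x)p,
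\]
so $q-\hat q\to0$. Hence $S_t(x)e=A_te+B_t\hat q\to0$, and $e\to0$ by \eqref{eq:below}. But then $\hat q\to0$ and $z\to0$, which is a contradiction.

The real dual of the space containing the $\tau(z)$ is the space of multipliers. The Hahn-Banach theorem thus gives a multiplier $Y$, a real $\lambda$ and a $\delta>0$ with $\tr(Y\tau(z))+\lambda\|f_t\|^2\ge\delta$ for all unit vectors $z$. Increase $\lambda$ if necessary and take $M=\cc$.
\end{proof}

At $t=1$ we need explicit multipliers. For a constant $c>0$ and $s\in[0,1]$, put
\[
y_i(s):=c\,4^i\big(n+1-i-(n+1)s\big),\qquad
Y(s):=\operatorname{diag}\big(\ep_iy_i(s)\big)_{i=1}^n\op J|_{K'} .
\]
Let $p',q'$ be the components of $p,q$ in $E\ot K'$. By \eqref{eq:word},
\[
\Lambda_{Y(s)}(z)=-y_1(s)\|e\|^2+c\sum_{i<n}4^i\|q_i\|^2+y_n(s)\|q_n\|^2+\|q'\|^2-\|p'\|^2 .
\]
There are $\lambda,\delta>0$ with $\|q'\|^2-\|p'\|^2\ge\delta\|q'\|^2-\lambda\|e\|^2$. Take $c:=\lambda$. Since $y_n(0)>0$, $Y(0)$ is an input multiplier. Since $-y_1(1)=4\lambda$, $Y(1)$ is an output multiplier at $1$.

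Put $Y_{t,0}:=(1-t)J+tY(0)$, which is an input multiplier. By Lemma \ref{l:out} and a partition of unity, there is a norm continuous path $Y_{t,1}$ from $J$ to $Y(1)$ such that $Y_{t,1}$ is an output multiplier at $t$. Define
\[
Y_{t,s}:=(1-s)Y_{t,0}+sY_{t,1},\qquad(t,s)\in[0,1]^2 .
\]
Then $Y_{0,s}=J$ and $Y_{1,s}=Y(s)$.

\subsection{The crossing set}
Let $Y_+$ and $Y_-$ be the positive and negative parts of $Y=Y_{t,s}$. Define
\[
R=R_{t,s}:\cZ\to E\op E\op(E\ot K),\qquad Rz:=\big(e,\ f_t,\ Y_+^{1/2}Q+Y_-^{1/2}P\big).
\]
The squared norm of the last component is $\inn{Q,Y_+Q}+\inn{P,Y_-P}\ge\Lambda_Y(z)$. Hence $R$ is bounded below. For $s=0$ this remains true if the second component is deleted, and for $s=1$ it remains true if the first is deleted.

Since $R$ is norm continuous on the square, so is the projection $\Pi=1-R(R^*R)^{-1}R^*$ onto the orthogonal complement of its range. For a unit vector $k\in K$, let $\Pi_k$ be the projection onto $0\op0\op(E\ot k)$. We have $\|Y_\pm^{1/2}k\|^2\le\|Yk\|$. By compactness of the square there is therefore a constant $\kappa>0$ with
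\begin{equation}\label{eq:coker}
\|\Pi_k(1-\Pi)\|^2\le\kappa\|Yk\|
\end{equation}
for all $(t,s)$ and $k$. In particular $\Pi_k\le\Pi$ when $Yk=0$. The obstruction comes from the points where equality holds.

\begin{dfn}
The \emph{crossing set} $\Sigma\su[0,1]^2$ consists of the points at which there is a unit vector $k\in K$ with $Yk=0$ and $\Pi=\Pi_k$.
\end{dfn}

\begin{lemma}\label{l:cross}
The set $\Sigma$ is compact and misses the three sides $t=0$, $s=0$ and $s=1$. It has a compact neighborhood $\mathcal N$ in the square, also missing these sides, with the following properties for some $\delta>0$.
\begin{enumerate}
\item On $\mathcal N$, the spectrum of $Y$ in $(-\delta,\delta)$ consists of one simple eigenvalue $\mu$, which is a continuous function of $(t,s)$.
\item The corresponding eigenvector lies in one of the spaces $K_j$, and $j$ is locally constant on $\mathcal N$.
\item The zero set of $\mu$ in $\mathcal N$ is $\Sigma$.
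\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\Pi_k-\Pi_{k'}\|=\|kk^*-k'(k')^*\|$, and a norm limit of rank one projections is a rank one projection. So $\Sigma$ is closed.

On the side $t=0$ the operator $Y=J$ is invertible. At a point of $\Sigma$ the range of $R$ contains $E\op E\op0$. This is impossible for $s=0$ and $s=1$, since there $R$ stays injective when one of its first two components is deleted.

Consider a point of $\Sigma$ and a unit vector $k'\perp k$. Then $\Pi_{k'}\le1-\Pi$, so $\|Yk'\|\ge1/\kappa$ by \eqref{eq:coker}. Thus $0$ is a simple eigenvalue of $Y$, and there is no other spectrum in $(-1/\kappa,1/\kappa)$. Put $\delta:=1/(2\kappa)$. By norm continuity, (1) holds on a small compact neighborhood $\mathcal N$ of $\Sigma$, and the eigenprojection $kk^*$ is continuous there. Since $Y$ preserves each $K_j$ and $\mu$ is simple, (2) follows.

Shrink $\mathcal N$ so that it misses the three sides and so that $\|\Pi-\Pi_k\|<1$ on $\mathcal N$. If $\mu=0$ at a point of $\mathcal N$, then $\Pi_k\le\Pi$, and hence $\Pi_k=\Pi$. This proves (3).
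\end{proof}

\begin{proof}[Proof of Proposition \ref{p:obs}]
We first determine $\Sigma$ on the side $t=1$. The operator $Y(s)$ fails to be invertible exactly at the points $s_i:=(n+1-i)/(n+1)$, where its kernel is spanned by $k_i$. At $s_i$ we have $y_l>0$ for $l<i$ and $y_l<0$ for $l>i$. For either sign of $\ep_l$, the $k_l$-component of $Y_+^{1/2}Q+Y_-^{1/2}P$ is $|y_l|^{1/2}q_l$ when $y_l>0$, and $|y_l|^{1/2}p_l$ when $y_l<0$. The component in $E\ot K'$ is $q'$. By \eqref{eq:word} we get, up to non-zero scalar factors in the entries,
\[
R_{1,s_i}z=\big(e,\ q_n,\ (q_1,\ldots,q_{i-1},0,q_i,\ldots,q_{n-1})\op q'\big).
\]
The range is exactly the orthogonal complement of $E\ot k_i$. Thus $(1,s_i)\in\Sigma$ for every $i$.

The function $\mu$ has no zeroes on the boundary of $\mathcal N$ relative to the square. Choose $\eta>0$ such that $|\mu|>\eta$ on this boundary. Let $\mathcal B$ be the wedge of $d$ circles, each of which is the interval $[-\eta,\eta]$ with both ends attached to the base point. Identify $\pi_1(\mathcal B)$ with $\ff_d$ by letting $x_j$ run through the $j$th circle from $\eta$ to $-\eta$.

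Define $\psi:[0,1]^2\to\mathcal B$ as follows. A point of $\mathcal N$ with $|\mu|\le\eta$ is sent to the point $\mu$ on the $j$th circle, with $j$ as in Lemma \ref{l:cross}(2). All other points are sent to the base point. The map $\psi$ is continuous, and it is constant on three sides of the square. Hence the loop $s\mapsto\psi(1,s)$ is null-homotopic.

If $\eta$ is small enough, this loop leaves the base point only on the $n$ disjoint intervals where $|y_i(s)|<\eta$. On the $i$th interval $j=j_i$, and $\mu=\ep_iy_i(s)$ runs from $\ep_i\eta$ to $-\ep_i\eta$. The intervals are met in the order $i=n,\ldots,1$. The loop therefore represents $x_{j_n}^{\ep_n}\cdots x_{j_1}^{\ep_1}=w$, and so $w=1$ in $\ff_d$.
\end{proof}

\section{The failure of uniform contractibility}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that there is a uniform homotopy from $1$ to $w$, with modulus $\omega$. Let $G_t$ be the matricial functions of Proposition \ref{p:mat}, and choose $m$ with $\omega(1/m)\le1/4$. Put $S_0:=1$ and $S_1:=w$. For $0<i<m$, Proposition \ref{p:real} gives a transfer function $S_{i/m}$ which is uniformly within $1/4$ of $G_{i/m}$. Interpolate linearly. Then $S_t(x)$ is within $1/2$ of the isometry $G_t(x)$ for all $t$ and $x$. Thus \eqref{eq:below} holds, and $w=1$ by Proposition \ref{p:obs}.

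The last assertion is the case $d=1$, $w=x_1$, since every constant is joined to $1$ by a path in $U(H)$.
\end{proof}

A uniform homotopy from $w'$ to $w$ gives one from $1$ to $w(w')^{-1}$. Distinct elements of $\ff_d$ therefore define distinct uniform homotopy classes.

\begin{cor}
The group $U(H)$ is not a uniformly continuous retract of the closed unit ball of $\sL(H)$. It is not uniformly homeomorphic to a bounded convex subset of a normed space, or to the unit sphere of an infinite dimensional normed space.
\end{cor}
\begin{proof}
Bounded convex sets are Lipschitz contractible, and so are these spheres by \cite{BeSt}. Uniform contractibility passes to uniformly continuous retracts and is preserved by uniform homeomorphisms.
\end{proof}

\begin{cor}
Let $\mathcal A$ be the $C^*$-algebra of bounded uniformly continuous maps $U(H)^2\to\sL(H)$. Then $\mathcal A$ is properly infinite and $K_0(\mathcal A)=K_1(\mathcal A)=0$, but the group of components of $U(\mathcal A)$ contains $\ff_2$.
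\end{cor}
\begin{proof}
The algebra contains $\sL(H)$ unitally, so it is properly infinite. The homomorphisms $a\mapsto a\op a^\infty$ and $a\mapsto a^\infty$ are unitarily equivalent, so the identity induces zero on $K$-theory. Suppose that a word in the two coordinate maps lies in the identity component. Then it is a finite product $\prod_k\exp(ia_k)$ with $a_k\in\mathcal A$ selfadjoint, and $\prod_k\exp(ita_k)$ is a uniform homotopy. The word is trivial by Theorem \ref{t:main}.
\end{proof}

We end by returning to Riemannian manifolds.

\begin{cor}
Let $H$ be separable and infinite dimensional. There is a connected flat surface $\cM$ such that the group of components of the unitary group of $C^1_b(\cM,\sL(H))$ contains $\ff_2$.
\end{cor}
\begin{proof}
Let $(u^k)$ be a dense sequence of distinct points in $\Uf(H)^2$, and put $\ell_{kl}:=\|u^k-u^l\|$. For each pair $k<l$ choose an open interval $I_{kl}$ with closure in $(0,\ell_{kl})$, such that all the closures are disjoint. Take a copy $\mathcal D_k$ of the open Euclidean upper half plane for each $k$. Join $\mathcal D_k$ to $\mathcal D_l$ by the rectangle $I_{kl}\times[0,\ell_{kl}]$, attached isometrically along the copies of $I_{kl}$ in the two boundary lines. This gives a connected flat surface $\cM$. The origin of $\mathcal D_k$ defines a point $o_k$ in the metric completion of $\cM$, and the distance from $o_k$ to $o_l$ is at most $3\ell_{kl}$.

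Define $u:\cM\to U(H)^2$ by $u:=u^k$ on $\mathcal D_k$ and by $u:=u^k\exp(i\varphi(s)a)$ on the rectangle from $\mathcal D_k$ to $\mathcal D_l$. Here $a$ is selfadjoint with $\exp(ia)=(u^k)^*u^l$ and $\|a\|\le\pi\ell_{kl}/2$. The smooth function $\varphi$ of $s\in[0,\ell_{kl}]$ equals $0$ near $0$ and $1$ near $\ell_{kl}$, and $|\varphi'|\le2/\ell_{kl}$. Both entries of $u$ are then unitaries in $C^1_b(\cM,\sL(H))$.

Suppose that $w(u)$ lies in the identity component. Writing it as a finite product of exponentials of skew-adjoint elements gives a Lipschitz homotopy $[0,1]\times\cM\to U(H)$ from $1$ to $w(u)$. Extend this homotopy to the completion and evaluate it at the points $o_k$. The result is a Lipschitz homotopy from $1$ to $w$ on the set $\{u^k\}$, and it extends to $\Uf(H)^2$ by density. Hence $w=1$ by Theorem \ref{t:main}.
\end{proof}

\end{document}
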